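\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Hp}{\mathsf{H}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\PosetP}{\mathcal{P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Hochschild lattices from a chain and a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combe proved that the Hochschild lattices are EL-shellable and constructible by interval doubling. We give short self-contained proofs of both theorems by describing these lattices as the pairs $(p,S)$ with $p \notin S$ in the product of a chain and a Boolean lattice. The proofs use no induction on the size of the words, and only Boolean intervals are doubled. The same description gives the degree polynomial and an explicit formula for the number of $k$-chains.
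\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

While studying his dexter order on Dyck paths, Chapoton~\cite{Cha20} found a family of intervals related to the Hochschild polytopes of Saneblidze~\cite{San09}, and encoded their elements by words called triwords. Combe~\cite{Com21} identified these intervals with the componentwise order on triwords and named them Hochschild lattices. Her article contains two theorems. The first says that an explicit edge labeling is an EL-labeling, with at most one weakly decreasing chain in each interval. The second says that these lattices are constructible by interval doubling.
\smallbreak

For the first theorem, Combe builds a chain of hybrid words between two triwords, checks that they avoid the forbidden pattern, refines this chain, and compares it with the others. For the second, she proceeds by induction on the size of the words, with two different doublings at each step. Combe and Giraudo~\cite{CG20} give general criteria for both properties in subposets of products of chains, and M\"uhle~\cite{Muh24} extends the induction to $(m,n)$-word lattices. McConville and M\"uhle~\cite{MM22} obtain constructibility for the larger family of bubble lattices from a criterion on edge labelings. Shellability can also be deduced from constructibility and extremality, through left modularity~\cite{TW19,MT06}.
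\smallbreak

We prove both theorems in full from one observation. If a triword is replaced by the position $p$ of its first $0$ and the set $S$ of positions of its $2$s, then the order remains a product order, and the forbidden pattern reduces to the condition $p \notin S$. The Hochschild lattice is thus a stack of layers indexed by $p$. The top layer is a cube, and every other layer is a copy of a face of this cube. Doubling these faces in turn gives the second theorem. For the first one, we only need to locate the smallest label of an interval, and the same remark handles the increasing and the weakly decreasing chains. No result from the literature is used in the proofs.
\smallbreak

Several ingredients are not new. The labeling is that of~\cite{Com21}, where the first letter at which two triwords differ is already used to study covering relations. Arguing on the smallest label is classical, see for instance~\cite{MT06}. The positions of the $2$s, of the first $0$ and of the last $1$ appear in the work of M\"uhle~\cite{Muh22} on shuffle lattices, and the pair $(p,S)$ amounts to the list of the join-irreducible elements below a triword, these elements being described in~\cite{Com21,Muh22}. Our contribution is to take the product order on the pairs as the starting point, and the sequence of doublings to which it leads.
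\smallbreak

Section~\ref{sec:def} introduces the pairs and their covering relations. Section~\ref{sec:geom} proves the two theorems. Section~\ref{sec:comb}, on which the theorems do not depend, recovers two enumerative results of~\cite{Com21}.

\subsubsection*{General notations and conventions}
We fix an integer $n \geq 1$. We write $[a,b]$ for the set of integers $i$ with $a \leq i \leq b$, and $[b]$ for $[1,b]$. The letters of a word $u$ are $u_1, u_2, \dots$. Posets are finite, $\lessdot$ is the covering relation, and $\Two$ is the chain $0<1$. Numbered references to~\cite{Com21} follow its arXiv version of July 2020.

\section{Definitions and first properties}\label{sec:def}

\subsection{Triwords and admissible pairs}
A \emph{triword} of size $n$ is a word $u \in \{0,1,2\}^n$ such that $u_1 \ne 2$ and no letter $1$ lies to the right of a letter $0$. The \emph{Hochschild lattice} $\Tr(n)$ is the set of these words, where $u \Leq v$ means that $u_i \leq v_i$ for all $i \in [n]$.
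\smallbreak

Let
\begin{equation}
\Hp(n) := \bigl\{ (p,S) ~:~ p \in [n+1],\ S \subseteq [2,n],\ p \notin S \bigr\},
\end{equation}
where $(p,S) \Leq (q,T)$ means that $p \leq q$ and $S \subseteq T$. We call its elements \emph{admissible pairs}. This poset has a greatest element $(n+1,[2,n])$ and is closed under the meet $(\min(p,q), S \cap T)$, so it is a lattice.

\subsection{Isomorphism of posets}
To a triword $u$ we attach the pair $(p,S)$, where $p$ is the position of the first $0$ of $u$, with $p := n+1$ if there is none, and $S := \{i : u_i = 2\}$.

\begin{Proposition}\label{prop:iso}
The map $u \mapsto (p,S)$ is an isomorphism of posets from $\Tr(n)$ to $\Hp(n)$.
\end{Proposition}

\begin{proof}
The pair of a triword $u$ is admissible, and since no $1$ comes after a $0$, it determines $u$ by
\begin{equation}\label{equ:word}
u_i =
\begin{cases}
2 & \text{if } i \in S,\\
1 & \text{if } i \notin S \text{ and } i < p,\\
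0 & \text{if } i \notin S \text{ and } i \geq p.
\end{cases}
\end{equation}
Conversely, for any admissible pair, \eqref{equ:word} defines a triword, whose pair is $(p,S)$ because $p \notin S$. Formula~\eqref{equ:word} is weakly increasing in $p$ and in $S$. In the other direction, increasing letters neither creates a $0$ nor removes a $2$, so $p$ and $S$ are weakly increasing in $u$.
\end{proof}

From now on we identify a triword with its pair. For instance, here is $\Tr(3)$.
\begin{equation}\label{equ:table}
\begin{array}{c|cccc}
 & S = \emptyset & S = \{2\} & S = \{3\} & S = \{2,3\} \\ \hline
p = 4 & 111 & 121 & 112 & 122 \\
p = 3 & 110 & 120 &     &     \\
p = 2 & 100 &     & 102 &     \\
p = 1 & 000 & 020 & 002 & 022
\end{array}
\end{equation}

\subsection{Covering relations}
We define two kinds of \emph{moves} from $u = (p,S)$.
\begin{itemize}
\item If $p \leq n$, the \emph{shift at $p$} replaces $p$ by the least integer $p^+ > p$ outside $S$.
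\item If $i \in [2,n] \setminus S$ and $i \ne p$, the \emph{insertion at $i$} adds $i$ to $S$.
\end{itemize}
There is at most one move from $u$ at each index. Each move is a covering relation, since it keeps one component of the pair and gives the other a next admissible value. By~\eqref{equ:word}, a move at $i$ changes the $i$-th letter and no other.

\begin{Lemma}\label{lem:move}
Let $u \prec v$ in $\Tr(n)$, and let $i$ be the first index with $u_i \ne v_i$. There is a move from $u$ at $i$, and its result $w$ satisfies $w \Leq v$. In particular, every covering relation is a move.
\end{Lemma}

\begin{proof}
Write $u = (p,S)$ and $v = (q,T)$. If $i = p$, then $v_p \ne 0$, so $q > p$. As $q \notin S$, we get $p^+ \leq q$, and the shift works. If $i \ne p$, then $v_i = 2$. Otherwise $u_i = 0$ and $v_i = 1$, so $p < i < q$, and $u_p = 0 < v_p$ contradicts the choice of $i$. Hence $i \in T \setminus S$, and the insertion works.
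\end{proof}

\section{Geometric properties}\label{sec:geom}

\subsection{EL-shellability}
Label the covering relations of a bounded poset by elements of a totally ordered set, and read the labels of a saturated chain from bottom to top. The labeling is an \emph{EL-labeling} if, for all $u \Leq v$, exactly one saturated chain from $u$ to $v$ has increasing labels, and its labels come lexicographically before those of every other such chain. A poset having an EL-labeling is \emph{EL-shellable}~\cite{BW96}.
\smallbreak

Following~\cite{Com21}, we give the move $u \lessdot w$ at the index $i$ the label
\begin{equation}
\lambda(u,w) := (i,u_i),
\end{equation}
and we compare labels lexicographically. The next statement is~\cite[Theorem~2.1]{Com21}.

\begin{Theorem}\label{thm:EL}
The labeling $\lambda$ of $\Tr(n)$ is an EL-labeling, and each interval has at most one maximal chain with weakly decreasing labels.
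\end{Theorem}

\begin{proof}
We use induction on the cardinality of the interval $[u,v]$, the case $u = v$ being trivial. Let $u \prec v$, and take $i$ and $w$ from Lemma~\ref{lem:move}. Along a saturated chain from $u$ to $v$, the letters before the $i$-th never change, and the $i$-th letter leaves the value $u_i$ exactly once. Therefore
\begin{center}
\emph{every maximal chain of $[u,v]$ has $(i,u_i)$ as its smallest label, and carries it exactly once.}
\end{center}

It follows that a chain is increasing if and only if it starts with this label, that is, with the move $u \lessdot w$, and continues with an increasing chain of $[w,v]$. By induction there is exactly one such chain, and it is lexicographically first among the chains through $w$. All other chains start with a larger label.

A weakly decreasing chain must instead end with the label $(i,u_i)$. Its next-to-last element $x$ is then the word $v$ with $v_i$ replaced by $u_i$, and its part in $[u,x]$ is unique by induction.
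\end{proof}

For instance, in the interval $[002,122]$ the increasing chain is $(002, 102, 112, 122)$, with labels $(1,0)$, $(2,0)$, $(2,1)$. The weakly decreasing chain is $(002,022,122)$, with labels $(2,0)$, $(1,0)$.

\subsection{Construction by interval doubling}
Let $I$ be an interval of a poset $\PosetP$. The \emph{doubling} of $I$~\cite{Day79} is the poset $\PosetP[I]$ obtained by replacing $I$ with the product $I \times \Two$. The order on $\PosetP \setminus I$ is unchanged, and an element of $\PosetP \setminus I$ compares with each of the two copies of $x \in I$ as it compared with $x$. A lattice is \emph{constructible by interval doubling} if, up to isomorphism, a sequence of such operations leads to it from the one-element lattice.
\smallbreak

The next statement is~\cite[Theorem~2.3]{Com21}, with the additional information that Boolean intervals suffice.

\begin{Theorem}\label{thm:doubling}
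The lattice $\Tr(n)$ is constructible by interval doubling. More precisely, it is obtained from the one-element lattice by $2n-1$ doublings of Boolean intervals.
\end{Theorem}

\begin{proof}
For $k \in [0,n]$, let $H_k$ be the poset of the admissible pairs $(p,S)$ with $p \leq k$ or $p = n+1$. Then $H_n = \Hp(n)$, and $H_0$ is the Boolean lattice $\Two^{n-1}$, which arises by doubling the whole lattice $n-1$ times. For $k \in [n]$, we show that $H_k \simeq H_{k-1}[I_k]$, where $I_k$ is the Boolean interval
\begin{equation}
I_k := \bigl[(n+1,\emptyset),\ (n+1,[2,n] \setminus \{k\})\bigr] = \{(n+1,S) \in \Hp(n) ~:~ k \notin S\}.
\end{equation}
The elements of $H_k \setminus H_{k-1}$ are the pairs $(k,S)$ with $k \notin S$. Together with $I_k$ they form the product $I_k \times \Two$, the two copies of $(n+1,S)$ being $(k,S)$ and $(n+1,S)$ itself. It remains to see that any $(q,T) \in H_{k-1} \setminus I_k$ compares in the same way with these two copies.
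\begin{itemize}
\item If $q < k$, then $(q,T)$ is above neither copy, and it is below each of them exactly when $T \subseteq S$.
\item Otherwise $q = n+1$ and $k \in T$. As $k \notin S$, the pair $(q,T)$ is below neither copy, and it is above each of them exactly when $S \subseteq T$. \qedhere
\end{itemize}
\end{proof}

For instance, in~\eqref{equ:table} we start from the top row and add the rows $p = 1$, $p = 2$, $p = 3$ in this order. Each new entry is the lower copy of the entry at the top of its column.

\section{Combinatorial properties}\label{sec:comb}

\subsection{Degree polynomial}
Let $\mathrm{in}(u)$ and $\mathrm{out}(u)$ be the numbers of lower and upper covers of $u$. The following formula is from~\cite[Section~3.2]{Com21}.

\begin{Proposition}
In $\Tr(n)$, one has
\begin{equation}
\sum_{u} x^{\mathrm{in}(u)} y^{\mathrm{out}(u)} = (x+y)^{n-2} \bigl(x^2 + (n+1)xy + y^2\bigr).
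\end{equation}
\end{Proposition}

\begin{proof}
Fix $S$, and set $s := \# S$ and $m := n-1-s$. From $(p,S)$ there is one move at each index of $[2,n] \setminus S$, and a move at $1$ exactly when $p = 1$. One can undo $s$ insertions, and one shift exactly when $p > 1$. So $p = 1$ contributes $x^s y^{m+1}$, and each of the $m+1$ other values of $p$ contributes $x^{s+1}y^m$. Summing $x^s y^m (x + y + mx)$ over all $S$ gives $(x+y)^n + (n-1)xy(x+y)^{n-2}$.
\end{proof}

\subsection{Intervals and $k$-chains}
For $k \geq 1$, a \emph{$k$-chain} is a sequence $u^{(1)} \Leq \dots \Leq u^{(k)}$, repetitions being allowed. Set $c_{k,0} := k+1$ and, for $r \in [k]$,
\begin{equation}
c_{k,r} := \sum_{1 \leq j_1 < \dots < j_r \leq k} j_1 \prod_{t=1}^{r} (k+1-j_t).
\end{equation}

\begin{Proposition}\label{prop:chains}
The number of $k$-chains of $\Tr(n)$ is
\begin{equation}
\sum_{r=0}^{k} c_{k,r} \binom{n-1}{r} (k+1)^{n-1-r}.
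\end{equation}
\end{Proposition}

\begin{proof}
Write $u^{(j)} = (p_j,S_j)$. Let $i_1 < \dots < i_r$ be the values in $[2,n]$ taken by $p_1 \leq \dots \leq p_k$, and let $j_t$ be the last index $j$ with $p_j = i_t$. Given these data, the sequence $(p_j)$ is determined by its number of terms equal to $1$, for which there are $j_1$ choices, or $k+1$ if $r = 0$. The sets $S_1 \subseteq \dots \subseteq S_k$ are determined by the step, if any, at which each $i \in [2,n]$ enters them. Admissibility only requires that $i_t$ does not enter before step $j_t + 1$. This leaves $k+1-j_t$ choices for $i_t$, and $k+1$ choices for each of the $n-1-r$ other elements.
\end{proof}

Since $c_{k,k} = k!$, this number is $(k+1)^{n-k-1}$ times a monic polynomial of degree $k$ in $n$, as shown in~\cite[Section~3.3]{Com21} with transfer matrices. For instance, $(c_{2,0},c_{2,1},c_{2,2}) = (3,4,2)$, so $\Tr(n)$ has $3^{n-3}(n^2+9n+17)$ intervals.

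\end{document}
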